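\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Entire Grauert Tubes]{Entire Grauert Tubes and the Generalized Segal--Bargmann Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which compact real-analytic Riemannian manifolds carry a transform of Segal--Bargmann type, meaning that the range of the heat operator is described, up to exponential factors, by a Gaussian growth condition on a complexification. Such a transform exists for some weighted Laplacian if and only if the adapted complex structure is defined on the whole tangent bundle. An equivalent condition is that products of eigenfunctions obey a triangle rule. No symmetry is assumed. When these conditions hold, we construct a canonical weight, characterize the image of the entire functions, and prove pointwise bounds in terms of phase volume.
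\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results\label{intro.sec}}

For $f\in L^{2}(\R^{n})$ and $t>0$, the function $e^{t\Delta/2}f$ extends to an entire function $C_{t}f$ on $\C^{n}$. By the theorem of Segal and Bargmann (see \cite{Ba,H4}), $C_{t}$ is unitary onto the space of entire functions that are square-integrable against $(\pi t)^{-n/2}e^{-|y|^{2}/t}dx\,dy$. The range of the heat operator is thus governed by a growth condition: roughly, $|F(x+iy)|^{2}$ may grow like $e^{|y|^{2}/t}$ and no faster.

Hall \cite{H1} proved a unitarity theorem of the same kind for a compact connected Lie group $K$ with a bi-invariant metric. Here $\C^{n}$ is replaced by the complex group $K_{\C}$, which is identified with $TK$ by $(x,Y)\mapsto xe^{iY}$. Haar measure on $K_{\C}$ has the form $\Phi(Y)^{-2}dx\,dY$, and the measure in the unitarity theorem is a multiple of $\Phi(Y)^{-1}e^{-|Y|^{2}/t}dx\,dY$. Using the estimates of \cite{H2}, Hall and Lewkeeratiyutkul \cite{HL} obtained the following pointwise description.

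\begin{theorem}[Hall--Lewkeeratiyutkul]\label{hl.thm}
A holomorphic function $F$ on $K_{\C}$ lies in $C_{t}(C^{\infty}(K))$ if and only if there are constants $A_{1},A_{2},\ldots$ with
\[
|F(xe^{iY})|^{2}\leq A_{k}\,\Phi(Y)\,e^{|Y|^{2}/t}(1+|Y|^{2})^{-k}.
\]
\end{theorem}

At the end of \cite{HL} the authors ask about more general settings, and about a way to obtain pointwise bounds without special formulas for the measure. Stenzel \cite{St} had extended unitarity to compact symmetric spaces, and Thangavelu \cite{Th} later treated Sobolev spaces, smooth functions and distributions there. These results depend on a transitive group. For a general compact real-analytic manifold there are the theorem of Boutet de Monvel \cite{BdM} on eigenfunction expansions and the inversion formulas of Golse, Leichtnam and Stenzel \cite{GLS}. Both take place in a small complex neighborhood of the manifold, where Gaussian growth cannot be seen. The survey \cite{H4} discusses the problem of describing the range of the heat operator.

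In this paper we find all the compact real-analytic manifolds on which a description by Gaussian growth is possible. Let $M$ be a compact connected real-analytic Riemannian manifold of dimension $n\geq1$, without boundary. A \textit{weighted Laplacian} on $M$ is an operator
\[
Lf=m^{-1}\operatorname{div}(m\nabla f),
\]
where $m$ is a positive real-analytic function. It is self-adjoint on $L^{2}(M)=L^{2}(M,m\,dx)$. We choose a real orthonormal basis with $Le_{j}=-\lambda_{j}^{2}e_{j}$ and $\lambda_{j}\geq0$, and we let $\cE_{d}$ be the complex span of the $e_{j}$ with $\lambda_{j}\leq d$. A \textit{complexification} of $M$ is a connected complex $n$-manifold containing $M$ as a totally real analytic submanifold.

\begin{definition}\label{sb.def}
We say that $L$ \textbf{admits a Segal--Bargmann transform} if there are a complexification $M_{\C}$, a function $r:M_{\C}\rightarrow[0,\infty)$ and a constant $a\geq0$ such that the following hold for all $t\geq1$.
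\begin{enumerate}
\item[(i)] For $f\in L^{2}(M)$, the function $e^{tL/2}f$ has a holomorphic extension $C_{t}f$ to $M_{\C}$, and $|C_{t}f|\leq e^{at}e^{r^{2}/2t+ar}\|f\|$.
\item[(ii)] Every holomorphic $F$ on $M_{\C}$ with $|F|\leq e^{r^{2}/2t-ar}$ equals $C_{t}f$ for some $f$ with $\|f\|\leq e^{at}$.
\end{enumerate}
\end{definition}

This asks much less than is true on $K$, where $r=|Y|$ and the necessary and the sufficient bounds differ only by a polynomial factor. In particular, $M_{\C}$ and $r$ are not assumed to have any relation to the geometry of $M$.

There is, however, a geometric candidate. Write points of $TM$ as $(x,Y)$, let $\phi_{s}$ be the geodesic flow, and put
\begin{equation}
\pi_{\zeta}(v)=\tau\,\phi_{s}(v),\qquad v\in TM,\quad\zeta=s+i\tau\in\C. \label{pi.def}
\end{equation}
For small $R$, the set $\{|Y|<R\}$ has a unique \textit{adapted complex structure}, for which the maps $\zeta\mapsto\pi_{\zeta}(v)$ are holomorphic \cite{GS,LS,Sz}. If this structure exists on all of $TM$, then $M$ is said to have an \textit{entire Grauert tube}. For $M=K$ the tube is $K_{\C}$. Our main result is the following.

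\begin{theorem}\label{main.thm}
The following conditions on $M$ are equivalent.
\begin{enumerate}
\item[(a)] Some weighted Laplacian admits a Segal--Bargmann transform.
\item[(b)] Some weighted Laplacian obeys the \textbf{triangle rule}: there is a constant $\kappa$ such that
\[
\int_{M}e_{j}e_{k}e_{l}\,m\,dx=0\quad\text{whenever }\lambda_{l}>\lambda_{j}+\lambda_{k}+\kappa.
\]
\item[(c)] $M$ has an entire Grauert tube.
\end{enumerate}
\end{theorem}

Condition (c) forces nonnegative sectional curvature \cite{LS}. So a single negatively curved plane rules out a transform, whatever the weight and the complexification. On the other hand, all biquotients of compact Lie groups satisfy (c) \cite{Ag,To}. Thus the Gromoll--Meyer exotic sphere has a transform, although it is not homogeneous. For $M=\mathsf{SU}(2)$, condition (b) is the upper bound in the Clebsch--Gordan rule. Greilhuber and Speciel \cite{GrS} have recently used triple products and small Grauert tubes to characterize real-analyticity.

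We now describe the transform in more detail. Assume (c), and write $X$ for $TM$ with its complex structure. The first task is to find the weight, that is, a substitute for Haar measure. The manifold $X$ is K\"{a}hler, and its volume is the phase volume $dx\,dY$. Unless stated otherwise, holomorphic $n$-forms on $X$ are twisted by the flat orientation bundle of $M$, so that they restrict to densities on $M$. A function or form has \textit{exponential growth} if its pointwise norm is at most $Ae^{d|Y|}$ for some $A$ and $d$.

\begin{theorem}\label{volume.thm}
An entire Grauert tube carries a nowhere vanishing holomorphic $n$-form $\Omega$ of exponential growth whose restriction to $M$ is a positive density $m\,dx$. It is unique up to a constant factor.
\end{theorem}

We call the corresponding $L$ the \textit{canonical Laplacian}, and we put $\Phi=1/|\Omega|$. If $M$ is homogeneous, then $m$ is constant by uniqueness, and $L$ is the Laplace--Beltrami operator. On $K_{\C}$, with $m=1$, the function $\Phi$ is the one in Theorem \ref{hl.thm}. In the next three theorems $L$ is the canonical Laplacian. For $d\geq0$, let $\cP_{d}$ be the space of holomorphic functions on $X$ that are $O(e^{d|Y|})$. We identify such functions with their restrictions to $M$.

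\begin{theorem}\label{eigen.thm}
Every eigenfunction of $L$ extends holomorphically to $X$. There is a constant $\kappa$ such that, for all $d\geq0$,
\[
\cE_{d}\subset\cP_{d+\kappa}\qquad\text{and}\qquad\cP_{d}\subset\cE_{d+\kappa}.
\]
\end{theorem}

\begin{theorem}\label{range.thm}
There are a constant $a$, and constants $B_{t}$ that remain bounded for $t\geq1$, such that the following hold for each $t>0$.
\begin{enumerate}
\item For $f\in L^{2}(M)$, the function $e^{tL/2}f$ has a holomorphic extension $C_{t}f$ to $X$, and $|C_{t}f|\leq B_{t}e^{|Y|^{2}/2t+a|Y|}\|f\|$.
\item If $F$ is holomorphic on $X$ and $|F|\leq e^{|Y|^{2}/2t-a|Y|}$, then $F=C_{t}f$ with $\|f\|\leq B_{t}$.
\item A holomorphic function $F$ on $X$ equals $C_{t}f$ for some $f$ that itself extends holomorphically to $X$ if and only if there are constants $A_{1},A_{2},\ldots$ with
\[
|F(x,Y)|^{2}\leq A_{k}\,e^{|Y|^{2}/t-k|Y|}.
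\]
\end{enumerate}
\end{theorem}

Part (3) is an analog of Theorem \ref{hl.thm}, with entire functions in place of smooth ones and exponentials in place of powers. To discuss norms, define
\begin{equation}
d\nu_{t}=(\pi t)^{-n/2}\,\Phi^{-1}e^{-|Y|^{2}/t}\,dx\,dY. \label{nu.def}
\end{equation}
This is the measure suggested by geometric quantization with half-forms \cite{H3}. Let $\mathcal{H}L^{2}(X,\nu_{t})$ be the holomorphic subspace of $L^{2}(X,\nu_{t})$. We will see that $L$ extends to a holomorphic differential operator on $X$, and we put $Q=L\Phi/\Phi$.

\begin{theorem}\label{norm.thm}
There are constants $N$, $C$ and $D_{t}$ with the following properties.
\begin{enumerate}
\item Every $F\in\mathcal{H}L^{2}(X,\nu_{t})$ satisfies
\[
|F(x,Y)|^{2}\leq D_{t}(1+|Y|)^{N}\,\Phi(x,Y)\,e^{|Y|^{2}/t}\,\|F\|_{\nu_{t}}^{2}.
\]
\item If $0\neq f\in\cE_{\lambda}$ and $0<t\leq1$, then
\[
\bigl|\log\|C_{t}f\|_{\nu_{t}}-\log\|f\|\bigr|\leq Ct(1+t\lambda)^{N}.
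\]
\item If $\re Q$ is bounded, then $C_{t}$ is an isomorphism of $L^{2}(M)$ onto $\mathcal{H}L^{2}(X,\nu_{t})$ for every $t>0$.
\end{enumerate}
\end{theorem}

Part (1) is the bound in terms of phase volume, within a polynomial factor, that is asked for in \cite[Sect.~5.1]{HL}. If $t$ is regarded as Planck's constant, part (2) says that $C_{t}$ is isometric up to $O(t)$ on every bounded range of the classical momentum $t\lambda$. We do not prove that $\re Q$ is always bounded, nor that Theorem \ref{hl.thm} holds with its polynomial precision on every entire tube; see Section \ref{conclude.sec}.

The proofs go as follows. Section \ref{geom.sec} shows that the complex structure degenerates only polynomially at infinity, by applying the Phragm\'{e}n--Lindel\"{o}f principle along complexified geodesics. Section \ref{volume.sec} constructs $\Omega$. In Section \ref{eigen.sec}, a maximum principle for the holomorphic operator $L$ replaces representation theory and yields Theorems \ref{eigen.thm} and \ref{range.thm}. The latter gives the implication (c)$\Rightarrow$(a) in Theorem \ref{main.thm}, with $r=|Y|$ and a larger $a$. Section \ref{toeplitz.sec} proves Theorem \ref{norm.thm}. Section \ref{converse.sec} proves (a)$\Rightarrow$(b)$\Rightarrow$(c).

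\section{The geometry of an entire tube at infinity\label{geom.sec}}

In Sections \ref{geom.sec}--\ref{toeplitz.sec} the tube is assumed entire. The letters $C$, $c$ and $N$ denote positive constants that may change from line to line. We write $u=|Y|$ and $SM=\{u=1\}$, and $\zeta=s+i\tau$ throughout.

Identify $TM$ with $T^{\ast}M$. We use canonical coordinates $(q,p)$ over a fixed finite atlas of $M$ whose charts extend to slightly larger ones. Put $H=u^{2}/2$ and $\theta=\sum p_{j}dq^{j}$. The Poisson bracket, normalized by $\{q^{j},p_{k}\}=\delta_{k}^{j}$, will also be applied to covectors. Let $\Xi=\{\cdot,H\}$ be the generator of $\phi_{s}$ and let $E=\sum p_{j}\partial/\partial p_{j}$, so that $[E,\Xi]=\Xi$. By (\ref{pi.def}), holomorphic functions satisfy $EF=i\Xi F$.

We take the following facts from \cite{GS,LS}. The function $u$ is plurisubharmonic and $u^{2}$ is strictly plurisubharmonic, so $X$ is Stein. The map $Y\mapsto-Y$ is antiholomorphic, and
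\begin{equation}
\partial(u^{2})=dH-i\theta. \label{du.form}
\end{equation}
We give $X$ the K\"{a}hler metric defined by the Levi form of $2u^{2}$. By (\ref{du.form}), a $(1,0)$-covector has norm given by $|\alpha|^{2}=\frac{i}{2}\{\alpha,\bar{\alpha}\}$. In particular $|\partial u|^{2}=1/4$. It follows that, off $M$, the Levi form of a function $\chi(u)$ has trace
\begin{equation}
\tfrac{1}{4}\bigl(\chi''+(n-1)\chi'/u\bigr). \label{trace.form}
\end{equation}

For holomorphic $F$ put $F_{\zeta}=F\circ\pi_{\zeta}$. This is entire in $\zeta$, and $\partial_{\zeta}F_{\zeta}=\Xi F_{\zeta}$.

\begin{lemma}\label{g.lem}
The inverse metric of $M$ extends to a holomorphic symmetric bilinear form $G$ on the $(1,0)$-covectors of $X$. It satisfies $|G(\alpha,\beta)|\leq|\alpha||\beta|$ and
\begin{equation}
G(\partial(u^{2}),\cdot)=-\tfrac{1}{2}(E+i\Xi),\qquad G(\partial u,\partial u)=-\tfrac{1}{4}. \label{eikonal}
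\end{equation}
\end{lemma}

\begin{proof}
Let $F,F',F''$ be holomorphic on $X$. The functions $\{F_{\zeta},F_{\zeta}'\}$ and $\{F_{\zeta}'',\{F_{\zeta},\Xi F_{\zeta}'\}\}$ are entire in $\zeta$. They vanish for $\zeta=0$, hence for real $\zeta$ since $\phi_{s}$ is symplectic, and hence for $\zeta=i$. Define
\[
G(dF,dF')=\{F,\Xi F'\}.
\]
Applying $\Xi$ to $\{F,F'\}=0$ shows that this expression is symmetric, so it depends only on $dF$ and $dF'$. It is holomorphic, because the Hamiltonian fields of the functions $F''$ span the $(0,1)$-vectors. Rescaling the fibers gives
\begin{equation}
G(dF,dF')\circ\pi_{\zeta}=\{F_{\zeta},\partial_{\zeta}F_{\zeta}'\}. \label{g.zeta}
\end{equation}
At $\zeta=0$ the right-hand side is $\langle\nabla F,\nabla F'\rangle$, so $G$ extends the inverse metric. By (\ref{du.form}),
\[
G(\partial(u^{2}),dF)=-(\Xi+iE)\Xi F=-i[E,\Xi]F=-EF.
\]
This gives (\ref{eikonal}), since $\frac{1}{2}(E+i\Xi)$ is the $(1,0)$-part of $E$.

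For the bound we use a family of matrices that goes back to \cite{LS}; see also \cite{HK}. For $\tau>0$, the covectors $dF_{\zeta}(v)$ form a complex Lagrangian space on which $\frac{i}{2}\{\alpha,\bar{\alpha}\}$ is positive. This space therefore has a unique basis of the form
\begin{equation}
dq+W(\zeta,v)\,dp, \label{w.def}
\end{equation}
where $W$ is symmetric, holomorphic in $\zeta$, and $\im W>0$. This basis is the pullback of a basis of $(1,0)$-covectors at $\pi_{\zeta}v$. The latter has Gram matrix $\tau^{-1}\im W$, and by (\ref{g.zeta}) the matrix of $G$ in it is $\partial_{\zeta}W$. The Nevanlinna representation provides a nonnegative matrix $W_{1}$ and a nonnegative matrix measure $\mu$ with
\[
\partial_{\zeta}W=W_{1}+\int_{\R}\frac{d\mu(\xi)}{(\xi-\zeta)^{2}},\qquad
\frac{\im W}{\tau}=W_{1}+\int_{\R}\frac{d\mu(\xi)}{|\xi-\zeta|^{2}}.
\]
The bound on $G$ now follows from the Cauchy--Schwarz inequality.
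\end{proof}

Call a smooth function on $X$ \textit{tempered} if it and each of its derivatives in the coordinates $(q,p)$ are bounded by powers of $1+u$. Put $Z=W(i,\cdot)$, so that $dq+Z\,dp$ is a basis of the $(1,0)$-forms on $X$.

\begin{proposition}\label{tempered.prop}
The matrices $Z$ and $(\im Z)^{-1}$, and the matrix of $G$ in the basis $dq+Z\,dp$, are tempered. For each multi-index $\beta$ and each $l\geq0$ there are $C$ and $N$ such that every holomorphic function satisfies
\begin{equation}
|\partial_{q,p}^{\beta}F(z)|^{2}\leq C(1+u(z))^{N}\int_{B}|F|^{2}\,dq\,dp, \label{interior}
\end{equation}
where $B$ is the coordinate ball about $z$ of radius $c(1+u(z))^{-l}$. With $\beta=0$, the same holds for holomorphic $n$-forms.
\end{proposition}

\begin{proof}
Let $v$ range over $\{1/2\leq u\leq2\}$. The Nevanlinna representation gives
\begin{equation}
|W|+|(\im W)^{-1}|\leq C|\zeta+i|^{2},\qquad\tau\geq1/2. \label{w.bound}
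\end{equation}
Since $\pi_{s+i}=\phi_{s}$, there is a matrix $A(s,v)$ with
\begin{equation}
\phi_{s}^{\ast}(dq+Z\,dp)=A\,(dq+W(s+i,v)\,dp). \label{a.def}
\end{equation}
Taking brackets with the conjugate forms, we get $A(\im W)A^{\ast}=\im Z(\phi_{s}v)$. So $A$ and $A^{-1}$ grow at most polynomially in $s$, and by (\ref{a.def}) so does $d\phi_{s}$. Each higher derivative of $\phi_{s}$ solves the linearized equation of the flow, with a source term that is polynomial in lower derivatives. By variation of constants and induction, all derivatives of $\phi_{s}$ grow at most polynomially. By (\ref{a.def}), so do all $v$-derivatives of $A$ and of $W(s+i,v)$.

We now pass from the line $\tau=1$ to the half-plane above it. A difference quotient of $W$ in $v$, of any fixed order, is holomorphic in $\zeta$ and has polynomial growth by (\ref{w.bound}). On the line it is at most $C|\zeta|^{N}$, with constants independent of the increment. By the Phragm\'{e}n--Lindel\"{o}f principle, the same bound holds for $\tau\geq1$. We let the increment tend to zero and use Cauchy's estimates in $\zeta$. Thus all derivatives of $W(i\tau,v)$ grow at most polynomially in $\tau$. At the point $\tau v$ we have $Z=W(i\tau,v)/\tau$, and the matrix of $G$ is $\partial_{\zeta}W(i\tau,v)$. Together with (\ref{w.bound}), this proves the first assertion.

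The Cauchy--Riemann equations are $D_{k}F=0$, where $D_{k}=\partial_{p_{k}}-\sum_{j}Z^{jk}\partial_{q^{j}}$. The coefficient of a holomorphic $n$-form in our basis satisfies the same equations with tempered zeroth-order terms added. The operator $\sum\bar{D}_{k}D_{k}$ has tempered coefficients, and its principal symbol has modulus
\[
|\eta-Z\xi|^{2}\geq c(1+u)^{-N}(|\xi|^{2}+|\eta|^{2}).
\]
Make a linear change of variables that normalizes the symbol at $z$, and dilate by a large power of $1+u(z)$. We obtain a uniformly elliptic equation on the unit ball, with any prescribed number of bounded derivatives of the coefficients. Interior elliptic estimates give (\ref{interior}).
\end{proof}

Suppose now that $\Omega$ is a nowhere vanishing holomorphic $n$-form, and put $\Phi=1/|\Omega|$. In holomorphic coordinates write $\Omega=\omega\,dz^{1}\wedge\cdots\wedge dz^{n}$, and for smooth $\psi$ define
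\begin{equation}
L\psi=\omega^{-1}\sum_{j,k}\frac{\partial}{\partial z^{j}}\Bigl(\omega\,G^{jk}\frac{\partial\psi}{\partial z^{k}}\Bigr)
=\Phi^{2}\operatorname{div}\bigl(\Phi^{-2}G(\partial\psi,\cdot)\bigr). \label{l.def}
\end{equation}
The divergence here is taken with respect to $dx\,dY$. The two expressions agree because $\Phi^{-2}dx\,dY$ is $|\omega|^{2}$ times Lebesgue measure. If $\Omega$ restricts to $m\,dx$ on $M$, then (\ref{l.def}) is the holomorphic continuation of the weighted Laplacian.

\begin{proposition}\label{phi.prop}
If $\Omega$ has exponential growth, then $|\log\Phi|\leq C(1+u)$. Moreover, $\log\Phi$ and the coefficients of $L$ in the coordinates $(q,p)$ are tempered, and $Lu$ is bounded on $\{u\geq1\}$.
\end{proposition}

\begin{proof}
Let $b(\zeta,v)$ be the coefficient of $\pi_{\zeta}^{\ast}\Omega$ in the basis (\ref{w.def}). It is holomorphic in $\zeta$ and has no zeros, and
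\begin{equation}
|\Omega|^{2}(\pi_{\zeta}v)=|b(\zeta,v)|^{2}\det(\tau^{-1}\im W). \label{b.form}
\end{equation}
By (\ref{w.bound}), for large $C$ the harmonic function
\[
h=C(1+\tau+\log|\zeta+i|)-\log|b|
\]
is positive for $\tau>1/2$. Its value at $i$ is bounded uniformly in $v$. For $\tau\geq1$, Harnack's inequalities give
\[
h(i\tau)\leq C\tau,\qquad h(\zeta)\leq C|\zeta|^{2},\qquad|\nabla h|\leq Ch/\tau.
\]
Hence $|\log\Phi|\leq C(1+u)$, the function $\log b$ has polynomial growth for $\tau\geq1$, and $\partial_{\zeta}\log b$ is bounded at the points $i\tau$.

We also have $b(s+i,v)=\pm b(i,\phi_{s}v)\det A$, so the $v$-derivatives of $\log b$ grow at most polynomially on the line $\tau=1$. The argument with difference quotients now applies to $\log b$. Thus $\log\Phi$ is tempered, and so are the coefficients of $L$.

Finally, $\operatorname{div}E=n$ and $\operatorname{div}\Xi=0$, so (\ref{eikonal}) gives
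\[
2u\,Lu-\tfrac{1}{2}=L(u^{2})=-\tfrac{n}{2}+(E+i\Xi)\log\Phi.
\]
Along $\zeta\mapsto\pi_{\zeta}v$ with $v\in SM$, we have $E=\tau\partial_{\tau}$ and $\Xi=\tau\partial_{s}$. The gradient in $\zeta$ of $\log\det(\tau^{-1}\im W)$ is $O(1/\tau)$ by the bound in Lemma \ref{g.lem}. By (\ref{b.form}), $(E+i\Xi)\log\Phi$ is therefore $O(u)$ for $u\geq1$.
\end{proof}

\section{The canonical volume form\label{volume.sec}}

In this section we prove Theorem \ref{volume.thm}. Holomorphic $n$-forms of exponential growth are easy to produce, and the difficulty is to remove their zeros. We first show that the complement of a hypersurface in $X$ is an affine variety. A statement of this kind is due to Song \cite{So}, following work of Aguilar and Burns \cite{AB}. We include a proof of the version we need, by the method of Mok \cite{Mo} and Demailly \cite{D1}. We then use complexified geodesics to show that a compactification of this variety has no holomorphic $1$-forms, which allows us to divide out the zeros.

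We begin with some preliminaries. Suppose that $F$ is holomorphic and $|F|\leq C(1+u)^{N}e^{du}$. The Phragm\'{e}n--Lindel\"{o}f principle, applied to $F_{\zeta}(v)$ for $v\in SM$, gives
\begin{equation}
\max_{u=\tau+\sigma}|F|\leq e^{d\sigma}\max_{u=\tau}|F|,\qquad\tau,\sigma\geq0. \label{pl.bound}
\end{equation}
In particular $F\in\cP_{d}$. Cover $M$ by finitely many holomorphic coordinate balls whose concentric triples lie in $\{u<1\}$. If $F\in\cP_{d}$ vanishes to order $k>d$ at all the centers, then the Schwarz lemma gives $\max_{M}|F|\leq3^{-k}e^{d}\max_{M}|F|$, so $F=0$. This argument, which is Siegel's, shows that
\begin{equation}
\dim\cP_{d}\leq C(1+d)^{n}. \label{dim.bound}
\end{equation}

The function $\psi_{0}=(1+u^{2})^{1/2}$ has Levi form at least $c(1+u)^{-3}$ times the metric. We will use two standard results about $n$-forms on a Stein manifold \cite[Ch.~VIII]{D2}. Neither is affected by the flat twist, and integrals are taken with respect to $dx\,dY$.

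\textit{H\"{o}rmander's estimate.} If $\psi$ is plurisubharmonic and $\beta$ is a $\bar{\partial}$-closed $(n,1)$-form, then $\bar{\partial}\eta=\beta$ has a solution with
\[
\int|\eta|^{2}e^{-\psi-\psi_{0}}\leq C\int(1+u)^{3}|\beta|^{2}e^{-\psi-\psi_{0}},
\]
provided that the right-hand side is finite. The constant is independent of $\psi$.

\textit{Skoda's theorem} \cite{Sk}. Let $g=(g_{1},\ldots,g_{n+1})$ be holomorphic functions with no common zero, and let $\psi$ be smooth and plurisubharmonic. A holomorphic $n$-form $\sigma$ with $\int|\sigma|^{2}|g|^{-2n-4}e^{-\psi}<\infty$ can be written as $\sum g_{j}\sigma_{j}$, with holomorphic $\sigma_{j}$ satisfying $\int|\sigma_{j}|^{2}|g|^{-2n-2}e^{-\psi}<\infty$.

Apply the first result with $\psi$ equal to a large multiple of $\psi_{0}$ plus cut-off logarithmic poles, and then use (\ref{interior}). We obtain holomorphic $n$-forms of exponential growth with prescribed $1$-jets at any finite set of points. Now $\det G$ is a holomorphic section of the square of the anticanonical bundle. It has norm at most one and does not vanish on $M$. So if $\sigma$ and $\sigma'$ are forms of exponential growth, then $\sigma\sigma'\det G$ belongs to the algebra $\cP=\bigcup_{d}\cP_{d}$. In particular, $\sigma/\sigma'$ belongs to the fraction field $\mathcal{K}$ of $\cP$.

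Fix a form $\sigma_{0}\neq0$ of exponential growth.

\begin{lemma}\label{affine.lem}
There is a nonzero holomorphic function on $X$ whose nonvanishing set $X^{\circ}$ is biholomorphic to a smooth affine variety, in such a way that the rational functions correspond to the elements of $\mathcal{K}$. Moreover, $\sigma_{0}$ has no zeros in $X^{\circ}$.
\end{lemma}

\begin{proof}
Using products $\sigma\sigma'\det G$ with suitable jets at a point of $M$, choose $f'=(f_{1},\ldots,f_{n})\in\cP^{n}$ with $df_{1}\wedge\cdots\wedge df_{n}\not\equiv0$. Suppose that $l$ elements of $\cP$ are linearly independent over $\C(f')$. Multiplying them by the monomials in $f'$ of degree at most $k$ gives at least $lk^{n}/n!$ linearly independent functions. Letting $k\rightarrow\infty$ in (\ref{dim.bound}), we get a bound on $l$ that depends only on $f'$. So $\mathcal{K}=\C(f')\cP$ is a finite extension of $\C(f')$.

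Choose a primitive element $f_{n+1}\in\cP$ whose monic minimal polynomial has coefficients in $\C[f']$. Then $f=(f',f_{n+1})$ maps $X$ into an irreducible hypersurface $V\subset\C^{n+1}$ with function field $\mathcal{K}$. For a polynomial $P$ in the first $n$ variables, let $V_{P}\subset V$ and $X_{P}\subset X$ be the sets where $P$ and $P(f')$ do not vanish.

The function $J=(df_{1}\wedge\cdots\wedge df_{n})^{2}\det G$ lies in $\cP$ by (\ref{interior}). It is nonzero and algebraic over $\C(f')$, so $P(f')\in J\cP$ for some polynomial $P\neq0$. We may assume that $P$ is divisible by the discriminant of $f_{n+1}$. Then $V_{P}$ is an unbranched cover of $\{P\neq0\}\subset\C^{n}$, and $f:X_{P}\rightarrow V_{P}$ is a local biholomorphism. It is also injective. Indeed, if $f(z)=f(z')$, then every element of $\mathcal{K}$ that is holomorphic at both points has the same value at them. The ratios $\sigma/\sigma'$ separate points, so $z=z'$.

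Suppose that $w\in V_{P}$ is not in $f(X)$. We claim that
\begin{equation}
|f-w|\geq c_{w}e^{-Cu}\quad\text{on }X, \label{omit.bound}
\end{equation}
with $C$ independent of $w$. It suffices to consider points $z$ for which $f(z)$ is in a small neighborhood of $w$, where $V$ is a graph over a ball in $\C^{n}$ and $|P|$ is bounded below. At such a point the real Jacobian of $f'$ is at least $|J(z)|\geq c_{w}e^{-Cu(z)}$. The first and second derivatives of $f'$ near $z$ are at most $Ce^{Cu(z)}$. By the inverse function theorem, $f'$ has a local inverse on a ball about $f'(z)$ of radius $c_{w}e^{-Cu(z)}$, with new constants. If (\ref{omit.bound}) failed, this inverse would provide a preimage of $w$.

By (\ref{omit.bound}), Skoda's theorem applies to $\sigma_{0}$ and $g=f-w$, with $\psi$ a multiple of $\psi_{0}$ that is independent of $w$. Multiplying the resulting identity by $\sigma_{0}\det G$ and using (\ref{interior}), we obtain
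\begin{equation}
\sigma_{0}^{2}\det G=\sum_{j}(f_{j}-w_{j})h_{j},\qquad h_{j}\in\cP_{d}, \label{division}
\end{equation}
with $d$ independent of $w$. Since $\cP_{d}$ is finite-dimensional, we can replace $P$ by a multiple so that all elements of $\cP_{d}$, and also $(\sigma_{0}^{2}\det G)^{\pm1}$, are regular on $V_{P}$. If an omitted point $w$ lay in this smaller $V_{P}$, we could evaluate (\ref{division}) at $w$ and reach a contradiction. So $f:X_{P}\rightarrow V_{P}$ is bijective, and we take $X^{\circ}=X_{P}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume.thm}]
By resolution of singularities, $X^{\circ}$ is the complement of a divisor $\bigcup B_{j}$ in a smooth projective variety $\bar{X}$. We claim that every holomorphic $1$-form $\alpha$ on $\bar{X}$ is zero.

A projective embedding of $\bar{X}$ is given by $[g_{0}:\cdots:g_{k}]$ with nonzero $g_{j}\in\cP$. Let $v$ be a unit vector at a point $x\in M\cap X^{\circ}$ with $g_{0}(x)\neq0$. The entire functions $g_{j}(\pi_{\zeta}v)$ define a holomorphic curve $\gamma:\C\rightarrow\bar{X}$. They have exponential type, so by Jensen's formula the Fubini--Study area of $\gamma$ over $\{|\zeta|<R\}$ is $O(R)$. If $\gamma^{\ast}\alpha=h(\zeta)\,d\zeta$, it follows that $\int_{|\zeta|<R}|h|^{2}=O(R)$. Since $h$ is entire, $h=0$. Thus $\alpha(v)=0$ for all such $v$. So $\alpha$ vanishes at every point of a nonempty open subset of $M$, and the claim follows. By Hodge theory,
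\[
H^{1}(\bar{X},\mathcal{O})=0,\qquad H^{1}(\bar{X},\Z)=0.
\]

The bundle of twisted $n$-forms is topologically trivial, because $X$ retracts onto $M$. Since $X$ is Stein, this bundle has a nowhere vanishing holomorphic section $\Omega_{1}$. The function $\sigma_{0}/\Omega_{1}$ has no zeros on $X^{\circ}$, so it defines a class in $H^{1}(X^{\circ},\Z)$. Let $n_{j}$ be its winding number about $B_{j}$. The exact sequence
\[
0\rightarrow H^{1}(X^{\circ},\Z)\rightarrow\bigoplus_{j}\Z B_{j}\rightarrow H^{2}(\bar{X},\Z)
\]
shows that $\sum n_{j}B_{j}$ has Chern class zero. As $H^{1}(\bar{X},\mathcal{O})=0$, it is the divisor of some $g\in\mathcal{K}$. By the same sequence, $\sigma_{0}/(g\Omega_{1})$ has a logarithm on $X^{\circ}$. This function is meromorphic on $X$, and its order along each component of $X\setminus X^{\circ}$ is a winding number, hence zero. We conclude that $\Omega_{2}=\sigma_{0}/g$ is holomorphic and nowhere zero on $X$.

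Next we check that $\Omega_{2}$ has exponential growth. We have $g'\Omega_{2}=g''\sigma_{0}$ with nonzero $g',g''\in\cP$. Choose $d$ so that $g'$ and $g''\sigma_{0}$ are $O(e^{du})$. Let $v\in SM$ lie over a point where $g'\neq0$, and let $b(\zeta)$ be the coefficient of $\Omega_{2}$ as in (\ref{b.form}). We use Nevanlinna's factorization for functions of bounded type in a half-plane \cite[Thms.~9, 10]{dB}. The \textit{mean type} $\limsup\tau^{-1}\log|h(i\tau)|$ of such a function $h$ is additive under products. If $h$ is holomorphic across the boundary, then $\log|h|$ is at most its Poisson integral plus the mean type times the distance to the boundary.

The function $g'(\pi_{\zeta}v)$ is nonzero and $O(e^{d|\tau|})$ on all of $\C$. By Liouville's theorem, its mean type in the upper half-plane is at least $-d$. So $b$ is of bounded type for $\tau>1$, with mean type at most $2d$. On the line $\tau=1$ we have $|b|\leq C|\zeta|^{N}$, uniformly in $v$. Hence $|b|\leq C|\zeta|^{N}e^{2d\tau}$ for $\tau\geq1$, again uniformly. Such $v$ are dense in $SM$, so $\Omega_{2}$ has exponential growth.

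Let $\Omega_{2}^{\ast}$ be the conjugate of the pullback of $\Omega_{2}$ by $Y\mapsto-Y$. On $M$, the product $\Omega_{2}\Omega_{2}^{\ast}$ is the square of a positive density. Since $X$ retracts onto $M$, this density extends to a holomorphic square root $\Omega$ of $\Omega_{2}\Omega_{2}^{\ast}$. This is the required form.

The ratio of two such forms has exponential growth by Proposition \ref{phi.prop}. Along a complexified geodesic it is an entire function of exponential type without zeros, so it has the form $e^{c_{1}\zeta+c_{2}}$. It is positive and bounded for real $\zeta$, so $c_{1}=0$. Hence the ratio is constant.
\end{proof}

\section{Growth of eigenfunctions and the range of the heat operator\label{eigen.sec}}

In this section and the next, $L$ is the canonical Laplacian, extended to $X$ by (\ref{l.def}). This operator is not elliptic on $X$. Nevertheless, the bound on $G$ gives it a maximum principle for functions whose Levi form is known.

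\begin{lemma}\label{max.lem}
There is a constant $C_{1}$ with the following property. Let $F$ be holomorphic with $LF=-\lambda^{2}F$, and let $\chi$ be a smooth real function. If $\log|F|-\chi(u)$ has a finite local maximum at a point with $u\geq1$, then at that point
\begin{equation}
|(\chi')^{2}-\lambda^{2}|\leq C_{1}|\chi'|+|\chi''|. \label{max.bound}
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=\log|F|-\chi(u)$. At the maximum, $\partial\log F=2\chi'\partial u$. By (\ref{eikonal}), $L\log F=(\chi')^{2}-\lambda^{2}$ there, and so
\begin{equation}
L\psi=\tfrac{1}{2}\bigl((\chi')^{2}-\lambda^{2}\bigr)-\chi'Lu+\tfrac{1}{4}\chi''. \label{lpsi}
\end{equation}
The real Hessian of $\psi$ is nonpositive. Evaluating it on all complex multiples of a vector $\xi$ gives
\[
\Bigl|\sum\psi_{jk}\xi^{j}\xi^{k}\Bigr|\leq-\sum\psi_{j\bar{k}}\xi^{j}\bar{\xi}^{k}.
\]
The right-hand side is the Levi form of $\chi(u)$, since $\log|F|$ is pluriharmonic. By Lemma \ref{g.lem} and the normal form for complex symmetric matrices, there is a unitary basis in which $G=\sum g_{j}\,\xi_{j}\otimes\xi_{j}$ with $0\leq g_{j}\leq1$. At a critical point, $L\psi=\sum G^{jk}\psi_{jk}$. So $|L\psi|$ is at most the trace (\ref{trace.form}). Comparing with (\ref{lpsi}) and using that $Lu$ is bounded, we obtain (\ref{max.bound}).
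\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen.thm}]
Let $F\neq0$ satisfy $LF=-\lambda^{2}F$ on $M$. It is real-analytic, so it extends to $\{u<R\}$ for some $R>0$. By Zerner's theorem \cite[Thm.~9.4.7]{Ho}, a holomorphic solution of a linear equation with holomorphic coefficients extends across any noncharacteristic point of a $C^{1}$ boundary. By (\ref{eikonal}), each of the compact hypersurfaces $\{u=R\}$ is noncharacteristic. So $F$ extends to $X$.

Fix $\kappa>\max(C_{1},1)$. For $R>1$, let $\chi(u)=(\lambda+\kappa)u-\kappa\log(R-u)$. Then
\[
(\chi')^{2}-\lambda^{2}\geq\Bigl(\kappa+\frac{\kappa}{R-u}\Bigr)\chi'\geq\kappa\chi'+\frac{\kappa^{2}}{(R-u)^{2}}>C_{1}\chi'+\chi''.
\]
The function $\log|F|-\chi(u)$ tends to $-\infty$ as $u\rightarrow R$. By Lemma \ref{max.lem}, its maximum on $\{1\leq u<R\}$ is attained where $u=1$. Letting $R\rightarrow\infty$, we get
\[
|F|\leq e^{(\lambda+\kappa)(u-1)}\max_{u=1}|F|,\qquad u\geq1.
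\]
This proves the first inclusion.

For the second, note that $L$ preserves $\cP_{d}$, by Proposition \ref{phi.prop}, (\ref{interior}) and (\ref{pl.bound}). This space is finite-dimensional and $L$ is symmetric on $L^{2}(M)$, so $\cP_{d}$ is spanned by eigenfunctions. Let $F\in\cP_{d}$ be one of them, with eigenvalue $-\lambda^{2}$. The function $S(\tau)=\log\max_{u=\tau}|F|$ is nondecreasing, and by (\ref{pl.bound}) it has Lipschitz constant at most $d$. Let $\chi(u)=2(d+1)(u-2)^{2}$. Then $S-\chi$ attains its maximum on $[1,3]$ at an interior point, and there $0\leq\chi'\leq d$. Lemma \ref{max.lem} gives
\[
\lambda^{2}\leq d^{2}+C_{1}d+4(d+1).
\]
Thus $\lambda\leq d+\kappa$, after increasing $\kappa$.
\end{proof}

By Theorem \ref{eigen.thm}, (\ref{pl.bound}) and the Sobolev embedding theorem on $M$, we have
\begin{equation}
|e_{j}|\leq C(1+\lambda_{j})^{n}e^{(\lambda_{j}+\kappa)u}\quad\text{on }X. \label{ej.bound}
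\end{equation}
We need a matching estimate for Fourier coefficients. It is important that its constants do not depend on the radius of the tube.

\begin{lemma}\label{coeff.lem}
If $\kappa$ is large enough, then for all holomorphic $F$ on $X$ and all $\tau\geq1$,
\[
|\langle e_{j},F\rangle|\leq C(1+\lambda_{j})^{n}\max_{\tau\leq u\leq\tau+1}|F|\,e^{-(\lambda_{j}-\kappa)u}.
\]
\end{lemma}

\begin{proof}
Let $\chi(u)$ be a cutoff that equals $1$ for $u\leq\tau$ and $0$ for $u\geq\tau+1$, with $|\chi'|\leq2$. For $d\geq0$, apply H\"{o}rmander's estimate with $\psi$ equal to $2d$ times $u$, identifying functions with $n$-forms by means of $\Omega$. Since $|\log\Phi|\leq C(1+u)$, we get a function $h$ with $\bar{\partial}h=F\bar{\partial}\chi$ and
\[
\int|h|^{2}e^{-2du-\psi_{0}}\Phi^{-2}\,dx\,dY\leq C\max_{\tau\leq u\leq\tau+1}|F|^{2}e^{-2du+Cu}.
\]
By (\ref{interior}), the holomorphic function $\chi F-h$ lies in $\cP_{d+C}$. Hence it lies in $\cE_{d+C_{2}}$, where $C_{2}$ depends only on $M$.

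If $\lambda_{j}\geq C_{2}+1$, take $d=\lambda_{j}-C_{2}-1$. Then $\langle e_{j},F\rangle=\langle e_{j},h\rangle$. The function $h$ is holomorphic for $u<1$. The mean value inequality on balls of radius $c/(1+d)$ centered on $M$ now gives the estimate. If $\lambda_{j}<C_{2}+1\leq\kappa$, the estimate follows from the maximum principle for $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range.thm}]
We use repeatedly that the number of $\lambda_{j}$ below $\lambda$ grows polynomially in $\lambda$. Let $f=\sum c_{j}e_{j}$. For every real $\delta$,
\[
-t\lambda^{2}/2+\lambda u\leq-\delta\lambda+(u+\delta)^{2}/2t.
\]
So (\ref{ej.bound}) gives
\begin{equation}
\sum_{j}|c_{j}|e^{-t\lambda_{j}^{2}/2}|e_{j}|\leq Ce^{\kappa u+(u+\delta)^{2}/2t}\sum_{j}|c_{j}|(1+\lambda_{j})^{n}e^{-\delta\lambda_{j}}. \label{forward}
\end{equation}
Taking $\delta=\min(t,1)$ proves (1) with $a=\kappa+1$.

Next suppose that $|F|\leq e^{u^{2}/2t-bu}$, where $b\geq\kappa+1$. Put $\mu=\lambda_{j}+b-\kappa$ and apply Lemma \ref{coeff.lem} with $\tau=1+t\mu$. For $\tau\leq u\leq\tau+1$ we have $u^{2}/2t-\mu u\leq2/t-t\mu^{2}/2$. Hence the numbers $c_{j}=e^{t\lambda_{j}^{2}/2}\langle e_{j},F\rangle$ satisfy
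\begin{equation}
|c_{j}|\leq Ce^{2/t}(1+\lambda_{j})^{n}e^{-t(b-\kappa)\lambda_{j}}. \label{backward}
\end{equation}
So $f=\sum c_{j}e_{j}$ is in $L^{2}(M)$, with a bound that is uniform for $t\geq1$. The functions $C_{t}f$ and $F$ agree on $M$, and therefore on $X$. This proves (2).

By (\ref{ej.bound}) and Lemma \ref{coeff.lem}, $f$ extends holomorphically to $X$ exactly when $c_{j}=O(e^{-R\lambda_{j}})$ for every $R$. Part (3) now follows from (\ref{forward}) with $\delta$ large and negative, and from (\ref{backward}) with $b$ large.
\end{proof}

\section{Pointwise bounds and the Toeplitz symbol of the Laplacian\label{toeplitz.sec}}

In \cite{HL}, integration by parts is used to write invariant differential operators on $K_{\C}$ as Toeplitz operators. We apply the same idea to $L$. Write
\[
d\nu_{t}=w_{t}\,\Phi^{-2}dx\,dY,\qquad w_{t}=(\pi t)^{-n/2}\Phi e^{-u^{2}/t}.
\]
The Toeplitz symbol of $L$ is then $Lw_{t}/w_{t}$. By (\ref{l.def}) and (\ref{eikonal}),
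\begin{align}
\frac{Lw_{t}}{w_{t}}&=Q-\frac{1}{t}\operatorname{div}G(\partial(u^{2}),\cdot)+\frac{1}{t^{2}}G(\partial(u^{2}),\partial(u^{2}))\nonumber\\
&=Q+\frac{n}{2t}-\frac{u^{2}}{t^{2}}=Q-\frac{\partial_{t}w_{t}}{w_{t}}. \label{symbol}
\end{align}
The function $Q=L\log\Phi+G(\partial\log\Phi,\partial\log\Phi)$ is tempered by Propositions \ref{tempered.prop} and \ref{phi.prop}.

\begin{proof}[Proof of Theorem \ref{norm.thm}]
The logarithm of the density in (\ref{nu.def}) is tempered. So if $l$ is large, this density varies by a bounded factor on the ball in (\ref{interior}). This proves (1).

For (2), let $f\in\cE_{\lambda}$. Then $C_{t}f\in\cP_{d}$ for all $t$, where $d=\lambda+\kappa$. The operator $L$ commutes with multiplication by antiholomorphic functions, and it equals its transpose with respect to $\Phi^{-2}dx\,dY$. Integration by parts produces no boundary terms, because $w_{t}$ has Gaussian decay while all other factors, with their derivatives, have exponential growth. Thus (\ref{symbol}) gives
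\begin{equation}
\frac{d}{dt}\|C_{t}f\|_{\nu_{t}}^{2}=\int_{X}|C_{t}f|^{2}\,\frac{\re Lw_{t}+\partial_{t}w_{t}}{w_{t}}\,d\nu_{t}=\int_{X}|C_{t}f|^{2}\re Q\,d\nu_{t}. \label{norm.deriv}
\end{equation}
Since $\Phi^{-1}=m$ on $M$, we have $\|C_{t}f\|_{\nu_{t}}\rightarrow\|f\|$ as $t\rightarrow0$. It therefore suffices to show that
\begin{equation}
\int(1+u)^{N}|F|^{2}\,d\nu_{t}\leq C(1+td)^{N}\|F\|_{\nu_{t}}^{2},\qquad F\in\cP_{d},\quad t\leq1. \label{moment}
\end{equation}

For $F\neq0$, the logarithm of $\int_{SM}|F_{\zeta}(v)|^{2}\,dv$ is subharmonic in $\zeta$. Since the flow preserves Liouville measure, this integral is a function $I(\tau)$ of $\tau$ alone. So $\log I$ is convex. It is also even and at most $2d|\tau|$ plus a constant. Hence
\[
I(0)\leq I(\tau)\leq e^{2d|\tau|}I(0).
\]
The lower bound, used for $u\leq\sqrt{t}$, gives $\|F\|_{\nu_{t}}^{2}\geq cI(0)$. The upper bound shows that, for large $C_{3}$, the region $u\geq C_{3}(1+td)$ contributes at most $CI(0)$ to the left-hand side of (\ref{moment}). On the remaining region, $(1+u)^{N}\leq C(1+td)^{N}$. This proves (\ref{moment}).

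For (3), suppose that $|\re Q|\leq B$. By (\ref{norm.deriv}) and density,
\[
e^{-Bt}\|f\|^{2}\leq\|C_{t}f\|_{\nu_{t}}^{2}\leq e^{Bt}\|f\|^{2},\qquad f\in L^{2}(M).
\]
To prove surjectivity, let $F\in\mathcal{H}L^{2}(X,\nu_{t})$. By part (1) and Theorem \ref{range.thm}, $F$ is in the range of $C_{t'}$ for each $t'<t$. Therefore
\[
\sum_{j}e^{t'\lambda_{j}^{2}}|\langle e_{j},F\rangle|^{2}\leq e^{Bt}\|F\|_{\nu_{t'}}^{2}\leq e^{Bt}(t/t')^{n/2}\|F\|_{\nu_{t}}^{2}.
\]
Letting $t'$ increase to $t$ shows that $F$ is in the range of $C_{t}$.
\end{proof}

\section{From the transform to the complex structure\label{converse.sec}}

We now drop the assumption that the tube is entire, and we let $L$ be any weighted Laplacian. It remains to prove two implications in Theorem \ref{main.thm}.

\begin{proof}[Proof that (a) implies (b)]
Put $\mu=\lambda_{j}+a+1$. Condition (i) of Definition \ref{sb.def}, applied to $e_{j}$, gives
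\[
|e_{j}|\leq\exp\bigl(t\mu^{2}/2+r^{2}/2t+ar\bigr),\qquad t\geq1.
\]
At each point choose $t=1+r/\mu$. We find that $e_{j}=O(e^{(\mu+a)r})$. So $F=e_{j}e_{k}$ satisfies $|F|\leq Ae^{dr}$, with $d=\lambda_{j}+\lambda_{k}+4a+2$. Hence
\[
|F|\leq Ae^{t(d+a)^{2}/2}\,e^{r^{2}/2t-ar}.
\]
By condition (ii),
\[
e^{t\lambda_{l}^{2}/2}|\langle e_{l},F\rangle|\leq Ae^{at+t(d+a)^{2}/2},\qquad t\geq1.
\]
Letting $t\rightarrow\infty$, we conclude that $\langle e_{l},F\rangle=0$ when $\lambda_{l}>d+2a+1$.
\end{proof}

Assume from now on that $L$ obeys the triangle rule with constant $\kappa>0$, and let $\cE=\bigcup_{d}\cE_{d}$. We will build the complex structure from the elements of $\cE$. The first step is to continue them along geodesics.

\begin{lemma}\label{band.lem}
Let $g\in\cE_{d-\kappa}$, and let $g_{s}(v)$ be the value of $g$ at time $s$ along the geodesic with initial vector $v$. Then $g_{s}(v)$ extends to a function $g_{\zeta}(v)$ that is entire in $\zeta$ and real-analytic on $\C\times TM$, with
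\begin{equation}
|g_{\zeta}(v)|\leq e^{d|\tau||v|}\max_{M}|g|. \label{band.bound}
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\sqrt{-L}$. The triangle rule says that $\langle e_{k},ge_{j}\rangle=0$ if $|\lambda_{j}-\lambda_{k}|>d$. So for a unit vector $f\in L^{2}(M)$, the function
\[
s\mapsto\langle f,e^{isD}ge^{-isD}f\rangle
\]
has Fourier transform supported in $[-d,d]$ and is bounded by $\max_{M}|g|$. It therefore extends to an entire function bounded by $e^{d|\tau|}\max_{M}|g|$. By Egorov's theorem, $e^{isD}ge^{-isD}$ is a pseudodifferential operator of order zero, with principal symbol $g_{s}$ on $SM$. If $f$ runs through a sequence of wave packets concentrating at $v\in SM$, then the functions above converge pointwise to $g_{s}(v)$. Montel's theorem gives (\ref{band.bound}) for $v\in SM$, and the general case follows by scaling.

The $k$-th Taylor coefficient of $g_{\zeta}$ is $\Xi^{k}g/k!$. On a small ball in $TM$ it is at most $C^{k+1}/k!$, by (\ref{band.bound}). Since $g$ and the flow are analytic, it extends to a complex neighborhood of that ball which is independent of $k$, and there it is at most $C^{k+1}$. By the two-constants theorem, it is at most $C^{k+1}/(k!)^{c}$ on a smaller complex neighborhood. So the Taylor series converges there for all $\zeta$.
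\end{proof}

Write $\hat{g}$ for the function $g_{\zeta}$ at $\zeta=i$, so that $g_{\zeta}=\hat{g}\circ\pi_{\zeta}$. On $TM$ define
\[
U=\sup\bigl\{d^{-1}\log|\hat{g}|:\ d\geq\kappa,\ g\in\cE_{d-\kappa},\ \max_{M}|g|\leq1\bigr\}.
\]
This is an analog of Siciak's extremal function. Zelditch \cite{Ze} studied such functions on small tubes.

\begin{lemma}\label{extremal.lem}
The upper semicontinuous regularization of $U$ is $u$.
\end{lemma}

\begin{proof}
We have $0\leq U\leq u$ by (\ref{band.bound}). If the lemma is false, there are a unit vector $v$, at a point $x$ say, and a closed disk in the upper half-plane on which $U(\pi_{\zeta}v)\leq\tau-c$. For $g$ as in the definition of $U$, the function $d^{-1}\log|g_{\zeta}(v)|-\tau$ is subharmonic and nonpositive in the half-plane, and it is at most $-c$ on the disk. Compare it with the Green function whose pole is the center of the disk. We obtain $\varepsilon\in(0,1)$, independent of $g$ and $d$, such that
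\begin{equation}
|g_{i\tau}(v)|\leq e^{(1-\varepsilon)d\tau},\qquad0<\tau<\varepsilon. \label{defect}
\end{equation}

Choose $\delta>0$ with $(1-\varepsilon)(1+2\delta)<1$. Choose a smooth real function $S$ with $S(x)=0$ and $\nabla S(x)=v$. Let $0\leq\chi\leq1$ be a cutoff that equals $1$ near $x$ and is supported where $|\nabla S|<1+\delta$. By the semiclassical functional calculus \cite[Ch.~14]{Zw}, $\chi e^{-i\lambda S}$ differs from an element of $\cE_{(1+2\delta)\lambda}$ by a function that tends uniformly to zero as $\lambda\rightarrow\infty$. Let $g^{\lambda}$ be this element, normalized to have maximum modulus one.

By (\ref{band.bound}), the entire functions $\zeta\mapsto g_{\zeta/\lambda}^{\lambda}(v)$ form a normal family. They converge to $e^{-i\zeta}$ for real $\zeta$, and hence for all $\zeta$. At $\zeta=i$, the bound (\ref{defect}) gives $e\leq e^{(1-\varepsilon)(1+2\delta)}$, which is false.
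\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Near the zero section the adapted complex structure exists, and each $\hat{g}$ is the holomorphic extension of $g$. So near the zero section, any $n+1$ forms chosen from among the $d\hat{g}$ and $dH-i\theta$ have wedge product zero, and $\{\hat{g},\hat{g}'\}=0$. By analyticity these identities hold on all of $TM$. We also have $E\hat{g}=i\Xi\hat{g}$.

Let $X'$ be the set of points at which some map $(\hat{g}^{1},\ldots,\hat{g}^{n})$, with $g^{j}\in\cE$, is a local diffeomorphism into $\C^{n}$. Since $\cE$ is dense in $C^{\infty}(M)$, the open set $X'$ contains the zero section. By analyticity it is dense in $TM$. The identities above show that these maps are charts for a complex structure on $X'$, in which every $\hat{g}$ is holomorphic and (\ref{du.form}) holds.

By Lemma \ref{extremal.lem}, $u$ is plurisubharmonic on $X'$, and hence so is $u^{2}$. By (\ref{du.form}), the Levi form of $u^{2}$ is nondegenerate. So it is positive definite, which means that
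\begin{equation}
\tfrac{i}{2}\{\alpha,\bar{\alpha}\}>0\quad\text{for every nonzero $(1,0)$-covector $\alpha$ on }X'. \label{positive}
\end{equation}

It remains to extend the structure across the complement of $X'$. Fix $v_{0}\in TM$, and choose $g=(g^{1},\ldots,g^{n})\in\cE^{n}$ giving real coordinates on $M$ near the base point of $v_{0}$. For $v$ near $v_{0}$, write
\[
dg_{\zeta}(v)=A\,(dq+i\,dp)+A'\,(dq-i\,dp).
\]
The matrices $A$ and $A'$ are entire in $\zeta$ and real-analytic in $(\zeta,v)$, and $A$ is invertible at $\zeta=0$. So $B=A^{-1}A'$ is meromorphic in $\zeta$.

The real Jacobian of $g_{\zeta}=\hat{g}\circ\pi_{\zeta}$ at $v$ is real-analytic in $\zeta$, and it is nonzero for small $\zeta$ with $\tau>0$. So it is nonzero for a dense set of $\zeta$ in the upper half-plane. For these $\zeta$ we have $\pi_{\zeta}v\in X'$. Since $\pi_{\zeta}$ multiplies brackets by $\tau$, (\ref{positive}) gives $AA^{\ast}-A'A'^{\ast}>0$, that is, $\|B\|<1$. Thus $B$ has no poles in the upper half-plane, and by the maximum principle $\|B\|<1$ throughout it.

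Choose a small circle about $i$ on which $\det A(\zeta,v_{0})\neq0$. Cauchy's formula on this circle shows that $B(i,v)$ is real-analytic for $v$ near $v_{0}$. Since $\|B\|<1$, the forms
\[
(dq+i\,dp)+B(i,v)\,(dq-i\,dp)
\]
are the $(1,0)$-forms of an almost complex structure near $v_{0}$. It agrees with the structure of $X'$ on a dense set. By continuity, these local structures fit together to give an integrable structure on $TM$ for which $E-i\Xi$ has type $(0,1)$. The maps $\zeta\mapsto\pi_{\zeta}v$ are then holomorphic for $\tau\neq0$, and by continuity for all $\zeta$. So the tube is entire.
\end{proof}

\section{Concluding remarks\label{conclude.sec}}

\subsection{The Laplace--Beltrami operator}

The function $\Omega^{2}\det G$ belongs to $\cP$ and restricts to $m^{2}$ on $M$. If it has no zeros, then it is constant, by the last step in the proof of Theorem \ref{volume.thm}. So the canonical Laplacian is the Laplace--Beltrami operator exactly when $G$ is everywhere nondegenerate, that is, when the metric itself continues holomorphically to $X$.

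For a compact homogeneous space with an arbitrary invariant metric, Theorem \ref{main.thm} can therefore be stated without weights: the Laplace--Beltrami operator admits a Segal--Bargmann transform if and only if the tube is entire. For a left-invariant metric on $K$, the eigenfunctions always extend to $K_{\C}$, but no transform exists if some sectional curvature is negative.

There are also topological obstructions. By a theorem of Chen \cite{Ch}, a simply connected manifold satisfying the conditions of Theorem \ref{main.thm} is rationally elliptic.

\subsection{The exponential factors}

On $K_{\C}$, the formulas in \cite{HL} give $Q=|\delta|^{2}$, where $\delta$ is half the sum of the positive roots. In that case (\ref{norm.deriv}) and Theorem \ref{norm.thm} recover the unitarity theorem of \cite{H1}. For a general entire tube we have shown only that $Q$ grows at most polynomially, and the factors $e^{\pm a|Y|}$ in Theorem \ref{range.thm} are too coarse to detect $\Phi$. We do not know whether $\re Q$ is always bounded. By Theorem \ref{norm.thm}, a positive answer would identify the range of $C_{t}$ with $\mathcal{H}L^{2}(X,\nu_{t})$ on every manifold in Theorem \ref{main.thm}.

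\end{document}
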